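\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbf{BA}}
\newcommand{\DI}{\mathbf{DI}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mr}{M_{m,n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\va}{{\boldsymbol{\alpha}}}
\newcommand{\vb}{{\boldsymbol{\beta}}}
\newcommand{\vw}{{\boldsymbol{\omega}}}
\newcommand{\eps}{\varepsilon}

\title[Uniform approximation via convexity]{Weighted uniform Diophantine approximation\\ via convexity}
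\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J13; 11J83, 11H06, 37A17}

\begin{document}

\begin{abstract}
For several particular norms, Kleinbock and Rao proved a sharp form of Dirichlet's theorem with weights and showed that the Dirichlet-improvable matrices form a thick set. Their proofs rest on a different structure theorem for the critical lattices of each norm and, for thickness, on theorems from homogeneous dynamics. We replace these inputs by short elementary arguments. In particular, thickness follows from a single convexity argument, which works for every norm and all weights.
\end{abstract}

\maketitle

\section{Introduction}

Fix $m,n\in\N$, put $d=m+n$, and write $\mr$ for the real $m\times n$ matrices. Dirichlet's theorem provides, for every $A\in\mr$ and $t>1$, integer vectors $\mathbf p$ and $\mathbf q\ne0$ with $|A\mathbf q-\mathbf p|^m\le 1/t$ and $|\mathbf q|^n<t$. Here and below $|\cdot|$ is the supremum norm. Davenport and Schmidt \cite{DS} asked when $1/t$ can be replaced by $c/t$, with $c<1$, for all large $t$. The question was posed for other norms in \cite{AD,KR1}, and for arbitrary norms and weights by Kleinbock and Rao in \cite{KR3}, whose set-up we follow.

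Let $X_d$ be the space of unimodular lattices in $\R^d$, and let $\nu$ be a norm on $\R^d$. For a lattice $\Lambda$ put $\delta(\Lambda)=\min\{\nu(v):0\ne v\in\Lambda\}$. The maximum $r_\nu$ of $\delta$ on $X_d$ is the \textit{critical radius}, and the lattices of $X_d$ attaining it are called \textit{critical}. \textit{Weights} are tuples $\vw=(\va,\vb)\in\R_{>0}^m\times\R_{>0}^n$ with $\sum\alpha_i=\sum\beta_j=1$. We write $t^\va=\diag(t^{\alpha_1},\dots,t^{\alpha_m})$, define $t^\vb$ likewise, and set
\[
u_A=\begin{bmatrix}I_m&A\\0&I_n\end{bmatrix},\qquad \Lambda_A=u_A\Z^d .
\]
Given a positive function $\psi$, let $D_{\nu,\vw}(\psi)$ consist of those $A$ for which
\[
\Lambda_A\cap\begin{bmatrix}\psi(t)^\va&0\\0&t^\vb\end{bmatrix}\{v:\nu(v)<r_\nu\}\ne\{0\}
\]
whenever $t$ is large enough. With $\psi_1(t)=1/t$, the sets of \textit{Dirichlet-improvable} and of \textit{badly approximable} matrices are
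\begin{align*}
\DI_{\nu,\vw}&=\bigcup_{0<c<1}D_{\nu,\vw}(c\psi_1),\\
\BA_\vw&=\Big\{A:\inf_{\mathbf p\in\Z^m,\ 0\ne\mathbf q\in\Z^n}\ \max_i|(A\mathbf q-\mathbf p)_i|^{1/\alpha_i}\max_j|q_j|^{1/\beta_j}>0\Big\}.
\end{align*}
A subset of $\mr$ is \textit{thick} if it meets every non-empty open set in a set of Hausdorff dimension $mn$.

Two problems are studied in \cite{KR3}: whether $D_{\nu,\vw}(\psi_1)$ is all of $\mr$, and whether $\DI_{\nu,\vw}$ is thick. The main results on them, \cite[Theorems 1.1, 1.2, 1.5 and 1.6]{KR3}, are contained in the next two theorems.

\begin{thm}\label{dirichlet}
For all weights $\vw$, the equality $D_{\nu,\vw}(\psi_1)=\mr$ holds if
\begin{enumerate}
\item[(a)] $\nu$ is the supremum norm; or
\item[(b)] $n=1$ and $\nu(x,z)=\max\{\eta(x),|z|\}$ for a norm $\eta$ on $\R^m$; or
\item[(c)] $m=n=1$ and $\nu$ is the $\ell^p$ norm, $1\le p\le\infty$.
\end{enumerate}
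In cases {\rm(a)} and {\rm(b)} one also has $\BA_\vw\subset\DI_{\nu,\vw}$.
\end{thm}

In \cite{KR3}, case (a) is derived from Haj\'os's theorem on cube tilings \cite{H}. Case (b) is obtained for $m=2$ from the classification of the critical lattices of a three-dimensional cylinder \cite{KR2}. Case (c) uses the solution \cite{GGM} of Minkowski's conjecture on $|x|^p+|y|^p<1$. We replace each of the first two inputs by a lemma of a few lines, and the third by a Taylor expansion.

\begin{thm}\label{thick}
For every norm $\nu$ on $\R^d$ and all weights $\vw$, the set $\DI_{\nu,\vw}$ is thick. So is its intersection with $\BA_\vw$.
\end{thm}

Thickness of $\DI_{\nu,\vw}$ was known for $d=2$ \cite{KR1}. In \cite{KR3} it is expected in general and proved for three kinds of norms. For the supremum norm and for cylindrical norms on $\R^3$, that proof combines the structure theorems above with the thickness of $\BA_\vw$, which comes from equidistribution \cite{KW}. For the Euclidean norm it combines the finiteness of the set of critical lattices up to rotation with a theorem of An, Guan and Kleinbock \cite{AGK} on Schmidt games. The latter route also yields the hyperplane absolute winning property, which we do not address. Among later results, Wu \cite{W} has established that property for $\BA_\vw$. Agin and Weiss \cite{AW} determined the Dirichlet spectrum for all norms and weights when $d\ge3$, by a topological method which produces dense uncountable sets of matrices.

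Our proof of Theorem \ref{thick} uses no equidistribution, no games and no description of the critical lattices. The main point is that, at each scale, the matrices to be avoided lie on boundedly many convex hypersurfaces (Proposition \ref{convex}). This comes from the triangle inequality and the inequality of arithmetic and geometric means. We then build a Cantor set following the scheme of Kleinbock and Margulis \cite{KM}, with a count of lattice points in place of mixing.

Section \ref{prelim} contains two preliminary lemmas. Theorem \ref{dirichlet} is proved in \S\ref{sec-dirichlet} and Theorem \ref{thick} in \S\ref{sec-thick}. These two sections are independent of each other.

\section{Critical lattices cannot be compressed}\label{prelim}

Multiplying $\nu$ by a constant does not change $D_{\nu,\vw}(\psi)$, so we assume that $r_\nu=1$. For the supremum norm this already holds, by Minkowski's convex body theorem. The \textit{minimal vectors} of a critical lattice are those with $\nu(v)=1$. Vectors in $\R^m\times\{0\}$ are called \textit{horizontal}, and those in $\{0\}\times\R^n$ \textit{vertical}. Put
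\[
a_s=\diag(e^{s\alpha_1},\dots,e^{s\alpha_m},e^{-s\beta_1},\dots,e^{-s\beta_n}),
\]
and let $\gamma>0$ be the least of the $\alpha_i$ and $\beta_j$. The function $\delta$ is continuous, and for $\eps>0$ the set $\K(\eps)=\{\Lambda\in X_d:\delta(\Lambda)\ge\eps\}$ is compact by Mahler's criterion. Implied constants depend only on $\nu$ and $\vw$ unless a subscript says otherwise.

The first lemma is the usual Dani correspondence \cite{Da}, as in \cite[\S2]{KR3}.

\begin{lem}\label{dani}
If $a_s\Lambda_A$ is non-critical for all large $s$, then $A\in D_{\nu,\vw}(\psi_1)$. If $\limsup_{s\to\infty}\delta(a_s\Lambda_A)<1$, then $A\in\DI_{\nu,\vw}$.
\end{lem}

\begin{proof}
For $\psi=c\psi_1$ and $t=e^s$, the defining condition reads $\delta(g_ca_s\Lambda_A)<1$, where $g_c=\diag(c^{-\va},I_n)$. Take $c=1$ for the first claim. For the second, note that the $\nu$-operator norm of $g_c$ tends to $1$ as $c\to1$.
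\end{proof}

For the assertions that mention $\BA_\vw$ we also use its standard description \cite[Theorem 2.5]{Kl}: $A\in\BA_\vw$ if and only if $\inf_{s\ge0}\delta(a_s\Lambda_A)>0$.

The second lemma is the classical variational principle for critical lattices.

\begin{lem}\label{compress}
Let $\Lambda$ be critical. If a matrix $g$ is close enough to $I$ and $\det g<1$, then $\nu(gv)<1$ for some minimal vector $v$ of $\Lambda$.
\end{lem}

\begin{proof}
Rescaling $g\Lambda$ to covolume one shows that $\delta(g\Lambda)\le(\det g)^{1/d}<1$. The norms of the non-zero, non-minimal vectors of $\Lambda$ are bounded below by a constant greater than $1$, so they stay above $1$ when $g$ is close to $I$.
\end{proof}

\section{Dirichlet's theorem via special lattice vectors}\label{sec-dirichlet}

The following criterion is a version of \cite[Propositions 3.1 and 4.1]{KR3}. The savings lie in how it is verified.

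\begin{prop}\label{criterion}
Suppose that every critical lattice contains a non-zero horizontal or vertical vector of length $O(1)$. Then $D_{\nu,\vw}(\psi_1)=\mr$ and $\BA_\vw\subset\DI_{\nu,\vw}$.
\end{prop}

\begin{proof}
If $\Lambda_A$ has a non-zero vertical vector, then $\delta(a_s\Lambda_A)\to0$. If it has none, then neither does $a_s\Lambda_A$, whose non-zero horizontal vectors have length at least $e^{\gamma s}$ for $s\ge0$. Either way $a_s\Lambda_A$ is non-critical for large $s$.

If $A\in\BA_\vw\smallsetminus\DI_{\nu,\vw}$, then $a_{s_k}\Lambda_A$ converges to a critical lattice $\Lambda$ along some sequence $s_k\to\infty$. Then $\delta(a_s\Lambda)=\lim_k\delta(a_{s+s_k}\Lambda_A)$ is bounded away from zero for $s\in\R$. So $\Lambda$ has no non-zero horizontal or vertical vector, a contradiction.
\end{proof}

\begin{lem}\label{cube}
Every critical lattice $\Lambda$ of the supremum norm contains $k\mathbf e_i$ for some standard basis vector $\mathbf e_i$ and some integer $1\le k\le d$.
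\end{lem}

Haj\'os's theorem says that one can take $k=1$, which we do not need. The Fourier reformulation used below is well known; see \cite{Ko}.

\begin{proof}
The $\Lambda$-translates of $[0,1]^d$ have disjoint interiors, so this cube of volume one is a fundamental domain up to a null set. Hence for every non-zero $\xi$ in the dual lattice $\Lambda^*$, the integral of $e^{2\pi\sqrt{-1}\,\xi\cdot x}$ over the cube vanishes. The integral factors over the coordinates, so some $\xi_i$ is an integer. Thus $\Lambda^*$ is the union of the $d$ subgroups $\{\xi\in\Lambda^*:\xi_i\in\Z\}$. One of them has density at least $1/d$ in $\Lambda^*$, that is, index $k\le d$. For this $i$ we get $k\xi_i\in\Z$ for all $\xi\in\Lambda^*$, which means that $k\mathbf e_i\in\Lambda$.
\end{proof}

\begin{lem}\label{cylinder}
For $\nu$ as in Theorem {\rm\ref{dirichlet}(b)}, every critical lattice contains a non-zero horizontal or vertical vector with $\nu(v)\le2$.
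\end{lem}

The deformation in the proof is of the kind used by Chalk and Rogers \cite{CR}; see also \cite[\S3]{KR2}.

\begin{proof}
Write the open unit ball as $W\times(-h,h)$, and consider its lid $W\times\{h\}$. If the lid contains two lattice points, take their difference. If $(0,h)$ is a lattice point, take that point.

Otherwise the lid contains either one lattice point $(x_0,h)$, with $x_0\ne0$, or none. Choose a linear form $\ell$ on $\R^m$, with $\ell(x_0)=h$ in the first case. The map $g(x,z)=\big(x,(1-t)z+t\ell(x)\big)$ has determinant $1-t$ and fixes $\pm(x_0,h)$. Every other minimal vector $(x,z)$ has $x\notin W$, so its image stays outside the open ball. For small $t>0$ this contradicts Lemma \ref{compress}.
\end{proof}

Parts (a) and (b) of Theorem \ref{dirichlet} follow from these two lemmas and Proposition \ref{criterion}.

For a norm on $\R^2$, call $(u,v,w)$ a \textit{triple} if $u,v,w$ are unit vectors with sum zero. We use a textbook fact of Minkowski \cite[\S V.8.3]{C}: in the plane, every critical lattice has a basis $u,v$ such that $u$, $v$ and $u+v$ are all shortest vectors. So, up to the fixed scaling factor given by the critical radius, it is generated by a triple.

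\begin{lem}\label{lp}
Let $1<p<\infty$, $p\ne2$, and $\Delta>0$. The set $\Gamma$ of triples for the $\ell^p$ norm with $|\det(u,v)|=\Delta$ is finite.
\end{lem}

\begin{proof}
As $\Gamma$ is compact, it is enough to show that the set $\Gamma'$ of its accumulation points is empty.

Suppose first that a triple in $\Gamma'$ has a vector on a coordinate axis. By symmetry we may take $u=(1,0)$ and $w-v=(0,\sigma)$, where $\sigma=(2^p-1)^{1/p}$. For nearby triples write $u=(a,b)$ and $w-v=(\xi,h)$, so that
\[
(a+\xi)^p+(h+b)^p=2^p=(a-\xi)^p+(h-b)^p .
\]
By the implicit function theorem, these equations define $\xi$ and $h$ as analytic functions of independent variables $(a,b)$ near $(1,0)$, with $\xi$ odd and $h$ even in $b$. Put $G(a,b)=ah-b\xi=2|\det(u,v)|$. From $G(a,0)^p=a^p(2^p-a^p)$ we get $\partial_aG(1,0)>0$. For $a=1$, the difference and the sum of the two equations give
\[
\xi=-\sigma^{p-1}b+O(b^3),\qquad h=\sigma-(p-1)2^{p-1}\sigma^{-1}b^2+O(b^4),
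\]
and therefore
\begin{equation}\label{taylor}
G(1,b)-\sigma=\sigma^{-1}\big((3-p)2^{p-1}-1\big)b^2+O(b^4).
\end{equation}
By assumption $G(a,b)=\sigma$ along a sequence with $0\ne b\to0$ and $a=(1-|b|^p)^{1/p}$. Along it, $G(1,b)-\sigma\sim\partial_aG(1,0)\,|b|^p/p$. So the analytic function \eqref{taylor} vanishes to order exactly $p$, and $p$ must be an integer, necessarily at least $3$. But then the coefficient of $b^2$ in \eqref{taylor} is non-zero, a contradiction.

Now take any $(u,v,w)\in\Gamma'$. We have just seen that its vectors are off the axes, so the norm is analytic near each of them. The gradients at $v$ and $w$ are independent, by strict convexity. Hence the nearby triples form an analytic arc parametrized by $u$. The determinant is constant on this arc by the identity theorem, so the arc lies in $\Gamma'$. The set of first vectors of triples in $\Gamma'$ is thus open and closed in the unit circle of the norm. It omits $(1,0)$, so it is empty.
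\end{proof}

\begin{proof}[Proof of Theorem \ref{dirichlet}(c)]
The case $p=\infty$ is part of (a). If $p\ne1,2,\infty$, there are finitely many critical lattices by Lemma \ref{lp}. The lattices $a_s\Lambda_A$ are pairwise distinct, since they meet the horizontal axis in $e^s\Z\mathbf e_1$. So only finitely many of them are critical.

For $p=1,2$ it suffices to show that $A$ is rational if some $a_s\Lambda_A$ is critical, because $\delta(a_s\Lambda_A)\to0$ for rational $A$. If $p=2$, a triple generates a hexagonal lattice, in which ratios of inner products are rational. The basis $v_1=a_s(1,0)$, $v_2=a_s(A,1)$ exhibits $A=(v_1\cdot v_2)/(v_1\cdot v_1)$ as such a ratio. If $p=1$, Lemma \ref{cube} and a rotation by $\pi/4$ give a vector $k(1,\pm1)/\sqrt2$ in $a_s\Lambda_A$. Multiplying its coordinates, we get $q(qA+j)=\pm k^2/2\ne0$ for some integers $q,j$, and again $A$ is rational.
\end{proof}

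\begin{rem}
The exponent $p=1$ has infinitely many critical lattices. It therefore needs a separate argument such as the one above, although in \cite{KR3} it is grouped with the finite cases.
\end{rem}

\section{Thickness via convexity}\label{sec-thick}

In this section $\nu$ is arbitrary. We begin with two consequences of Lemma \ref{compress}. The first is in the spirit of the classical proofs that an extreme lattice has many minimal vectors; compare \cite{SD}.

\begin{lem}\label{rigid}
Let $\Lambda$ be critical.
\begin{enumerate}
\item[(i)] If $s\in\R$ and $B\in\mr$ satisfy $\nu(a_su_Bv)=1$ for all minimal vectors $v$, then $s=0$.
\item[(ii)] If no minimal vector is horizontal, then $\nu(u_Bv)<1$ for some minimal vector $v$ and some $B\in\mr$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For small $t>0$ put $g=(1+t)I-ta_su_B$. The triangle inequality gives $\nu(gv)\ge(1+t)-t=1$ for all minimal $v$. By Lemma \ref{compress},
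\[
1\le\det g=1-t(\tr a_s-d)+O_s(t^2).
\]
Hence $\tr a_s\le d$. Since $\det a_s=1$, the inequality of arithmetic and geometric means forces $a_s=I$.

(ii) Apply Lemma \ref{compress} to $g(x,y)=((1-t)x,y)$, where $(x,y)\in\R^m\times\R^n$. We get a minimal vector $v=(x,y)$ with $\nu(gv)<1$. As $y\ne0$, there is $B$ with $By=-tx$, and then $u_Bv=gv$.
\end{proof}

Let $Q\subset\mr$ be the cube of matrices with entries in $[0,1]$. Let $\Phi_s$ be the linear map of $\mr$ which multiplies the $(i,j)$ entry by $e^{s(\alpha_i+\beta_j)}$. Then $a_su_Ba_{-s}=u_{\Phi_sB}$, and consequently
\begin{equation}\label{conj}
a_{s'}u_{B'}=\big(a_{s'-s}\,u_{\Phi_s(B'-B)}\big)\,a_su_B .
\end{equation}

\begin{prop}\label{convex}
Let $T\in\N$ and $\Lambda\in X_d$. Suppose that $\nu(a_sv)>1$ for all $s\in[-T,0]$ and all non-zero horizontal $v\in\Lambda$. Then the set
\[
\{B\in Q: a_su_B\Lambda\text{ is critical for some }s\in[-T,0]\}
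\]
is covered by the boundaries of $O(T)$ open convex subsets of $\mr$.
\end{prop}

\begin{proof}
Call $(s,B)\in[-T,0]\times Q$ a \textit{critical pair} if $a_su_B\Lambda$ is critical, and define its \textit{type} to be the set $\{v\in\Lambda:\nu(a_su_Bv)=1\}$.

Fix a critical pair $(s,B)$. For critical pairs $(s',B')$ with $|s'-s|\le1$, the bracket in \eqref{conj} lies in a fixed compact subset of $\SL_d(\R)$, because $s\le0$. So all their types lie in one set $\{v\in\Lambda:\nu(a_su_Bv)\le C\}$ with $C=O(1)$. This set has $O(1)$ elements, as the points of a critical lattice are $1$-separated. Thus each unit interval of time carries $O(1)$ types, and there are $O(T)$ types in all.

Next, let $(s',B')$ be any critical pair of the same type as $(s,B)$. By \eqref{conj} and Lemma \ref{rigid}(i), applied to $a_su_B\Lambda$, we have $s'=s$. By hypothesis $a_su_B\Lambda$ has no horizontal minimal vector. So \eqref{conj} and Lemma \ref{rigid}(ii) give a vector $v$ in the type, independent of $B'$, for which the convex function $f(Y)=\nu(a_su_Yv)$ on $\mr$ takes a value less than $1$. Since $f(B')=1$, the point $B'$ lies on the boundary of the open convex set $\{f<1\}$. One boundary per type therefore suffices.
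\end{proof}

For $T\in\N$, tile $\mr$ by the grid of translates of the box $\Phi_{-T}Q$, and call the tiles contained in $Q$ \textit{cells}. There are $N_{ij}=\lfloor e^{T(\alpha_i+\beta_j)}\rfloor$ of them in the direction $(i,j)$, and $N=\prod N_{ij}$ in all. Each has volume $e^{-dT}$, and $N\ge e^{dT}/2$ for large $T$.

The boundary of an open convex set meets $O(Ne^{-\gamma T})$ cells. Indeed, fix a closed orthant, and split the grid of cells into diagonal chains running in the direction of that orthant. There are at most $\sum N/N_{ij}$ chains. If a cell contains a boundary point with an outer normal in the orthant, then all cells two or more steps further along its chain lie strictly beyond the supporting hyperplane. So each chain has at most two such cells, and we sum over the $2^{mn}$ orthants.

\begin{cor}\label{avoid}
For every $\eps>0$ and every sufficiently large $T\in\N$ there is $r<1$ with the following property. If $a_{-2T}\Lambda\in\K(\eps)$, then at least $3N/4$ cells $P$ satisfy
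\[
h_P(\Lambda):=\max\{\delta(a_su_B\Lambda):s\in[-T,0],\ B\in P\}<r .
\]
\end{cor}

\begin{proof}
For $s\ge-T$, every non-zero horizontal $v\in\Lambda$ has $\nu(a_sv)\gg e^{\gamma T}\eps$. So Proposition \ref{convex} applies once $T$ is large in terms of $\eps$. It shows that $h_P(\Lambda)<1$ for all but $O(TNe^{-\gamma T})$ cells, and this number is at most $N/4$ for large $T$. Each $h_P$ is continuous, so the sets
\[
\{\Lambda\in X_d:h_P(\Lambda)<r\text{ for at least }3N/4\text{ cells }P\},\qquad r<1,
\]
are open. They increase with $r$ and cover the compact set $a_{2T}\K(\eps)$, so one of them contains it.
\end{proof}

To iterate the corollary, we need trajectories to return to $\K(\eps)$.

\begin{lem}\label{return}
Let $\eps$ be small enough, and let $T$ be large enough in terms of $\eps$. If $\Lambda\in\K(\eps)$, then at least $3N/4$ cells $P$ satisfy $a_Tu_B\Lambda\in\K(\eps)$ for all $B\in P$.
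\end{lem}

\begin{proof}
If $B,B'$ lie in one cell, the entries of $\Phi_T(B'-B)$ lie in $[-1,1]$. By \eqref{conj}, a cell which fails the condition is therefore covered by the sets
\[
E_v=\{B\in Q:|a_Tu_Bv|\le\rho\},\qquad 0\ne v\in\Lambda,
\]
where $\rho$ is a constant multiple of $\eps$. As $Ne^{-dT}\ge1/2$, it suffices to prove that $\sum_v\vol E_v\le1/8$.

Consider only those $v=(x,y)$ for which $E_v$ is non-empty. Any $B\in E_v$ satisfies
\[
|x_i+(By)_i|\le\rho e^{-\alpha_iT},\qquad |y_j|\le\rho e^{\beta_jT}\qquad\text{for all }i,j.
\]
Since $|v|\gg\eps$, for large $T$ we get $|x|\le n|y|+|v|/2$, and hence $|v|\le2n|y|$. Each row of $B$ is confined to a slab, so
\[
\vol E_v\le(2\rho)^me^{-T}|y|^{-m}.
\]

By compactness of $\K(\eps)$, the lattice $\Lambda$ has a fundamental domain $F\subset[-R,R]^d$, with $R$ depending only on $\eps$. The vectors with $|y|\le2R$ contribute $O_\eps(e^{-T})$ to the sum. For the other vectors and large $T$, every $(x',y')\in v+F$ satisfies
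\[
|y|/2\le|y'|\le2|y|,\qquad |x'|\le6n|y'|,\qquad |y'_j|\le2\rho e^{\beta_jT}.
\]
The sets $v+F$ are disjoint and have volume one. Summing over these vectors,
\[
\sum|y|^{-m}\le2^m\int_{|y'_j|\le2\rho e^{\beta_jT}}\int_{|x'|\le6n|y'|}|y'|^{-m}\,dx'\,dy'=(24n)^m(4\rho)^ne^T .
\]
Altogether $\sum_v\vol E_v=O(\eps^d)+O_\eps(e^{-T})$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thick}]
Let $U\subset\mr$ be open and non-empty. Choose $s_0\ge0$ and a translate $Q_0\subset U$ of $\Phi_{-s_0}Q$. Take $\eps$ small enough for Lemma \ref{return} and such that $a_{s_0}\Lambda_A\in\K(\eps)$ for all $A\in Q_0$. Let $T\in\N$ be large, let $r<1$ be given by Corollary \ref{avoid}, and put $s_k=s_0+kT$.

Starting from $Q_0$, we construct nested families of boxes. A box of level $k$ will be a translate of $\Phi_{-s_k}Q$ on which $a_{s_k}\Lambda_A\in\K(\eps)$. Given such a box, write its points as $A=A_0+\Phi_{-s_k}B$ with $B\in Q$, and put $\Lambda=a_{s_k}\Lambda_{A_0}\in\K(\eps)$. Then
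\[
a_{s_k+s}\Lambda_A=a_su_B\Lambda\qquad(s\in\R).
\]
If $k\ge2$ we also have $a_{-2T}\Lambda\in\K(\eps)$, because $A_0$ lies in a box of level $k-2$. So we can choose $\lceil N/2\rceil$ cells which satisfy the conclusion of Lemma \ref{return} and, if $k\ge2$, that of Corollary \ref{avoid}. Their images under $B\mapsto A$ are the boxes of level $k+1$ inside the given one.

Let $E\subset U$ be the resulting Cantor set, and let $A\in E$. Then $\delta(a_s\Lambda_A)<r$ for all $s\ge s_1$, so $A\in\DI_{\nu,\vw}$ by Lemma \ref{dani}. Also $a_{s_k}\Lambda_A\in\K(\eps)$ for all $k$, so $A\in\BA_\vw$.

Let $\mu$ be the probability measure on $E$ obtained by dividing the mass of each box equally among the boxes of the next level inside it. A box of level $k$ has diameter at most $e^{-\gamma kT}$ in the supremum norm. It receives mass at most $4^ke^{-dkT}$, which is $4^k/\vol Q_0$ times its volume. Given a ball $V$ of radius $\tau<1$, take the least $k$ with $e^{-\gamma kT}\le\tau$. The boxes of level $k$ that meet $V$ have disjoint interiors and lie in the concentric ball of radius $2\tau$. Hence
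\[
\mu(V)\le\frac{4^k(4\tau)^{mn}}{\vol Q_0}\le\frac{4^{mn+1}}{\vol Q_0}\,\tau^{\,mn-\frac{\log4}{\gamma T}} .
\]
By the mass distribution principle \cite[\S4.1]{F}, the Hausdorff dimension of $E$ is at least $mn-\frac{\log4}{\gamma T}$. Letting $T\to\infty$ finishes the proof.
\end{proof}

\begin{thebibliography}{GGM\ }
\small

\bibitem[AW]{AW} A.\ Agin and B.\ Weiss, \textsl{The Dirichlet spectrum}, {\tt arXiv:2412.05858} (2024).

\bibitem[AGK]{AGK} J.\ An, L.\ Guan and D.\ Kleinbock, \textsl{Nondense orbits on homogeneous spaces and applications to geometry and number theory}, Ergodic Theory Dynam.\ Systems (2021), DOI {\tt 10.1017/etds.2021.4}.

\bibitem[AD]{AD} N.\ Andersen and W.\ Duke, \textsl{On a theorem of Davenport and Schmidt}, Acta Arith.\ {\bf 198} (2021), 37--75.

\bibitem[C]{C} J.\,W.\,S.\ Cassels, \textsl{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem[CR]{CR} J.\,H.\,H.\ Chalk and C.\,A.\ Rogers, \textsl{The critical determinant of a convex cylinder}, J.\ London Math.\ Soc.\ {\bf 23} (1948), 178--187.

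\bibitem[Da]{Da} S.\,G.\ Dani, \textsl{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J.\ Reine Angew.\ Math.\ {\bf 359} (1985), 55--89.

\bibitem[DS]{DS} H.\ Davenport and W.\,M.\ Schmidt, \textsl{Dirichlet's theorem on diophantine approximation}, in: Symposia Mathematica, Vol.\ IV (INDAM, Rome, 1968/69), 1970.

\bibitem[F]{F} K.\ Falconer, \textsl{Fractal geometry: mathematical foundations and applications}, Wiley, 1990.

\bibitem[GGM]{GGM} N.\,M.\ Glazunov, A.\,S.\ Golovanov and A.\,V.\ Malyshev, \textsl{Proof of the Minkowski conjecture on the critical determinant of the region $|x|^p+|y|^p<1$}, Zap.\ Nauchn.\ Sem.\ LOMI {\bf 151} (1986), 40--53.

\bibitem[H]{H} G.\ Haj\'os, \textsl{\"Uber einfache und mehrfache Bedeckung des $n$-dimensionalen Raumes mit einem W\"urfelgitter}, Math.\ Z.\ {\bf 47} (1941), 427--467.

\bibitem[Kl]{Kl} D.\ Kleinbock, \textsl{Flows on homogeneous spaces and Diophantine properties of matrices}, Duke Math.\ J.\ {\bf 95} (1998), 107--124.

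\bibitem[KM]{KM} D.\ Kleinbock and G.\,A.\ Margulis, \textsl{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer.\ Math.\ Soc.\ Transl.\ Ser.\ 2 {\bf 171} (1996), 141--172.

\bibitem[KR1]{KR1} D.\ Kleinbock and A.\ Rao, \textsl{A zero-one law for uniform Diophantine approximation in Euclidean norm}, {\tt arXiv:1910.00126} (2019).

\bibitem[KR2]{KR2} \bysame, \textsl{Abundance of Dirichlet-improvable pairs with respect to arbitrary norms}, {\tt arXiv:2107.10298} (2021).

\bibitem[KR3]{KR3} \bysame, \textsl{Weighted uniform Diophantine approximation of systems of linear forms}, {\tt arXiv:2111.07115} (2021).

\bibitem[KW]{KW} D.\ Kleinbock and B.\ Weiss, \textsl{Dirichlet's theorem on Diophantine approximation and homogeneous flows}, J.\ Mod.\ Dyn.\ {\bf 2} (2008), 43--62.

\bibitem[Ko]{Ko} M.\,N.\ Kolountzakis, \textsl{The study of translational tiling with Fourier analysis}, {\tt arXiv:math/0304005} (2003).

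\bibitem[SD]{SD} H.\,P.\,F.\ Swinnerton-Dyer, \textsl{Extremal lattices of convex bodies}, Proc.\ Cambridge Philos.\ Soc.\ {\bf 49} (1953), 161--162.

\bibitem[W]{W} C.\ Wu, \textsl{$\mathbf{Bad}(\mathbf r;\mathbf s)$ is hyperplane absolute winning}, {\tt arXiv:2609.22016} (2026).

\end{thebibliography}
\end{document}
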